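\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bhor}{\partial_h}
\newcommand{\HHR}{H_{2n+1}(\mathbb R)}
\newcommand{\ad}{\operatorname{ad}}

\title{Horofunctions of layered sup norms as maxima of affine functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fisher showed that when a Carnot group carries a layered sup norm with polyhedral or smooth layers, its horofunctions are piecewise-linear functions of the first layer. We deduce this from one application of the mean value theorem, which also gives a formula for the horofunctions. From the formula we recover Fisher's description of the boundaries of higher Heisenberg groups. We also find that the boundary of the filiform group $L_n$ has dimension $n-1$ for every $n$, so the drop in dimension asserted by Fisher for $n\geq 8$ does not occur. A drop does occur in free step-two groups of rank at least four.
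\end{abstract}

\section{Introduction}

The horofunction boundary $\bhor X$ of a proper metric space $X$ records the limiting shapes of its distance functions. It needs no curvature hypothesis, which makes it a natural boundary for nilpotent groups. Klein and Nicas computed it for the Carnot--Carath\'eodory metric on Heisenberg groups \cite{KN}. Fisher and Nicolussi Golo treated polygonal sub-Finsler metrics on the three-dimensional Heisenberg group, using a theory of blow-ups in homogeneous groups \cite{FNG}.

Fisher \cite{Fis} applied that theory to stratified groups with \emph{polysmooth layered sup norms}. These are maxima of roots of polyhedral or smooth norms on the layers (see Section~\ref{sec:norms}). Two questions guide his paper:
\begin{enumerate}
\item Is each horofunction a piecewise-linear function of the first layer?
\item Does $\bhor G$ have the \emph{expected dimension}, $\dim G-1$?
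\end{enumerate}

His main structure theorem answers the first question. We prove it in a slightly sharper form.

\begin{thma}
In a stratified group with a polysmooth layered sup norm, every horofunction is the maximum of finitely many affine functions of the first-layer coordinates. In particular, it is piecewise-linear and depends on those coordinates alone.
\end{thma}

The proof in \cite{Fis} computes principal blow-ups at the different kinds of points of the unit sphere. It then assembles them using results of \cite{FNG} on Kuratowski limits of the regions where the norm is differentiable. We never look at these regions. The norm is a maximum of finitely many functions that are $C^1$ where they are positive, and a finite maximum commutes with limits. The resulting proof is Lemma~\ref{lem:main} and the paragraph after it, and it uses only calculus.

The same lemma gives a short route to Fisher's second theorem. The term \emph{separated} is defined in Section~\ref{sec:heis}.

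\begin{thmb}
For every polysmooth layered sup norm on the Heisenberg group $\HHR$, the horofunction boundary has dimension $2n$. For separated norms it is a button pillow: a sphere $S^{2n}$ with two disjoint closed polar caps glued to each other.
\end{thmb}

Fisher's third theorem states that the boundary of the filiform group $L_n$ has dimension $n-1$ for $n\leq 7$, and smaller dimension for $n\geq 8$. We recover the first assertion. The second is false, and the following takes its place.

\begin{thmc}
For every $n\geq 2$ and every polysmooth layered sup norm on $L_n$, the horofunction boundary has dimension $n-1$.
\end{thmc}

Section~\ref{sec:compare} locates the horofunctions missed by the count in \cite{Fis}. The answer to the second question is still negative, as Example~\ref{ex:free} shows.

Several of our ingredients are borrowed. Rescaling a divergent sequence to the unit sphere is \cite[Lemma 2.3]{FNG}. That paper also shows, under a Lipschitz hypothesis, that horofunctions descend to the abelianization. Recording how far each term of a maximum lags behind the largest is familiar from polyhedral normed spaces \cite{KMN} and from $\ell^\infty$-products of metric spaces \cite{Wal}. For Theorem~B we quote, as Fisher does, the known description of the boundary of a polyhedral normed space. Our parametrization of normal vectors by nearest points is a standard device, in the spirit of Minty \cite{Min}. The face of the unit sphere used for Theorem~C is the one chosen in \cite{Fis}.

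\section{Background and notation}

\subsection{Stratified groups and exponential coordinates}

Let $V_1\oplus\cdots\oplus V_s$ be a stratified Lie algebra, so that $[V_1,V_j]=V_{j+1}$, with $V_s\neq 0$ and $V_{s+1}=0$. We identify it with its simply connected group $G$. The product is then the Baker--Campbell--Hausdorff polynomial, and $x^{-1}=-x$. Let $\pi_j$ be the projection to $V_j$. The dilations
\[
\delta_tx=\sum_j t^j\pi_jx
\]
are automorphisms for $t>0$, and the formula makes sense for all real $t$.

For the applications we also need the part of the product that is linear in the second factor:
\begin{equation}\label{eq:A}
A(p)v:=\frac{d}{dt}\Big|_{t=0}p\cdot(tv)=v+\frac12[p,v]+\sum_{r\geq 2}\beta_r\ad_p^r v .
\end{equation}
The values of the constants $\beta_r$ will play no role.

\subsection{Layered sup norms}\label{sec:norms}

Choose a norm $|\cdot|_j$ on each $V_j$, and set
\[
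\norm{x}=\max_j|\pi_jx|_j^{1/j},\qquad d(x,y)=\norm{x^{-1}y}.
\]
When $d$ is a metric, we call $\norm{\cdot}$ a \emph{layered sup norm}. By a lemma of Guivarc'h \cite[Lemme II.1]{Gui}, this can always be arranged by multiplying the layer norms by suitable constants. The norm is \emph{polysmooth} if each $|\cdot|_j$ is either polyhedral or smooth. Here smooth means $C^1$ away from the origin; the strict convexity also assumed in \cite{Fis} is not needed. We count one-dimensional layers as polyhedral.

A polyhedral norm is the maximum of finitely many linear functionals, the vertices of its dual ball. List these functionals for all the polyhedral layers, together with the norms of the smooth layers, as $\phi_1,\dots,\phi_m$, where $\phi_i$ is defined on $V_{j(i)}$. The \emph{pieces} of the norm are the functions
\[
F_i(x)=\max\{\phi_i(\pi_{j(i)}x),0\}^{1/j(i)}.
\]
Thus $\norm{x}=\max_iF_i(x)$. Each $F_i$ is continuous, satisfies $F_i\circ\delta_t=tF_i$ for $t>0$, and is $C^1$ in the ordinary sense on the open set $\{F_i>0\}$. When $F_i(p)>0$, its Pansu derivative at $p$ is given by the linear functional
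\[
\ell_{i,p}(v)=\frac{d}{dt}\Big|_{t=0}F_i\bigl(p\cdot(tv)\bigr),\qquad v\in V_1.
\]

\subsection{The horofunction boundary}

Put $\iota(q)=d(q,\cdot)-d(q,0)$, and give the continuous functions on $G$ the topology of locally uniform convergence. The horofunction boundary is $\bhor G=\overline{\iota(G)}\setminus\iota(G)$. We have $\iota(g^{-1})(x)=\norm{gx}-\norm g$, and bounded sequences in $G$ have convergent subsequences. Hence every horofunction has the form
\begin{equation}\label{eq:limit}
f(x)=\lim_{k\to\infty}\bigl(\norm{g_kx}-\norm{g_k}\bigr),\qquad \norm{g_k}\to\infty.
\end{equation}
The blow-ups of \cite{FNG,Fis} are the limits of $(\norm{p_k\delta_{\epsilon_k}x}-\norm{p_k})/\epsilon_k$, where $\epsilon_k\to0^+$ and $p_k$ tends to a point of the unit sphere. They also have the form \eqref{eq:limit}, with $g_k=\delta_{1/\epsilon_k}p_k$.

Unless we say otherwise, dimension means topological dimension.

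\section{Horofunctions in general Carnot groups}

Fix a stratified group $G$ with a polysmooth layered sup norm. The precise form of Theorem~A covers all blow-ups as well as all horofunctions.

\begin{thma}
Let $f$ be a limit of the form \eqref{eq:limit}. Then there are a point $p$ with $\norm p=1$, a nonempty set $I\subseteq\{i: F_i(p)=1\}$, and real numbers $(c_i)_{i\in I}$ with minimum $0$, such that
\begin{equation}\label{eq:formula}
f(x)=\max_{i\in I}\bigl(\ell_{i,p}(\pi_1x)-c_i\bigr).
\end{equation}
\end{thma}

\begin{lemma}\label{lem:main}
Suppose that $R_k\to\infty$, that $p_k:=\delta_{1/R_k}g_k\to p$, and that
\[
R_k-F_i(g_k)\to c_i\in\R\cup\{+\infty\}\quad\text{for every } i.
\]
Suppose that $I=\{i:c_i<\infty\}$ is nonempty. Then $F_i(p)=1$ for $i\in I$, and, locally uniformly in $x$,
\[
\norm{g_kx}-R_k\longrightarrow\max_{i\in I}\bigl(\ell_{i,p}(\pi_1x)-c_i\bigr).
\]
\end{lemma}

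\begin{proof}
Write $t_k=1/R_k$, and let $x$ range over a compact set $C$. By homogeneity,
\[
F_i(g_kx)=R_kF_i(p_k\delta_{t_k}x).
\]
In particular $R_k(1-F_i(p_k))\to c_i$. So $F_i(p)\leq1$, with equality if $i\in I$.

If $F_i(p)<1$, then $F_i(g_kx)-R_k\to-\infty$ uniformly, by continuity of $F_i$.

If $F_i(p)=1$, then $(t,q,x)\mapsto F_i(q\delta_tx)$ is $C^1$ near $\{(0,p)\}\times C$. Since $\delta_tx=t\pi_1x+O(t^2)$, its $t$-derivative at $(0,p,x)$ is $\ell_{i,p}(\pi_1x)$. The mean value theorem gives
\[
F_i(g_kx)-F_i(g_k)=\frac{F_i(p_k\delta_{t_k}x)-F_i(p_k)}{t_k}\longrightarrow\ell_{i,p}(\pi_1x)
\]
uniformly. Therefore $F_i(g_kx)-R_k\to\ell_{i,p}(\pi_1x)-c_i$ uniformly, the limit being $-\infty$ if $i\notin I$.

Now take the maximum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $R_k=\norm{g_k}$. The unit sphere is compact, so along a subsequence $\delta_{1/R_k}g_k$ converges to a point $p$ on it, and each $R_k-F_i(g_k)$ converges to some $c_i\in[0,\infty]$. For every $k$ the least of the numbers $R_k-F_i(g_k)$ is $0$, so $\min_ic_i=0$. Lemma~\ref{lem:main} now gives \eqref{eq:formula}.
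\end{proof}

The lemma also produces horofunctions.

\begin{observation}\label{obs:converse}
Under the hypotheses of Lemma~\ref{lem:main}, the functions $\iota(g_k^{-1})$ converge to
\[
f(x)=\max_{i\in I}\bigl(\ell_{i,p}(\pi_1x)-c_i\bigr)+\min_{i\in I}c_i .
\]
This limit lies in $\bhor G$. Indeed, a function $\iota(q)$ attains its minimum at exactly one point. But $f$ is constant in the directions of $V_s$ if $s\geq2$, and it is unbounded below if $s=1$, because then $\ell_{i,p}(p)=1$ for $i\in I$.
\end{observation}

From now on we regard horofunctions as functions on $V_1$. Counting the parameters in \eqref{eq:formula} gives the upper bounds in both Theorem~B and Theorem~C.

\begin{prop}\label{prop:upper}
For every polysmooth layered sup norm, $\dim\bhor G\leq\dim G-1$.
\end{prop}

\begin{proof}
Horofunctions satisfy $|f(v)|\leq|v|_1$, so the topology of $\bhor G$ is induced by the metric
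\[
\rho(f,f')=\sup_{v\in V_1}\frac{|f(v)-f'(v)|}{1+|v|_1^2}.
\]
By Szpilrajn's theorem, the dimension of a separable metric space is at most its Hausdorff dimension \cite[Chapter VII]{HW}. It therefore suffices to cover $\bhor G$ by finitely many locally Lipschitz images of manifolds of dimension $\dim G-1$.

There are finitely many choices of the set $I$ in \eqref{eq:formula} and of an index $i_0\in I$ with $c_{i_0}=0$. Fix one. For $i\in I$, let $\xi_i$ be the derivative of $\phi_i$ at $\pi_{j(i)}p$. By the chain rule,
\[
\ell_{i,p}(v)=\tfrac{1}{j(i)}\,\xi_i\bigl(\pi_{j(i)}A(p)v\bigr).
\]
So $f$ is a locally Lipschitz function of $p$, the $\xi_i$ and the $c_i$. Put $I_j=\{i\in I:j(i)=j\}$. We show that the data $\bigl(\pi_jp,(\xi_i,c_i)_{i\in I_j}\bigr)$ of layer $j$ depend in a Lipschitz way on $\dim V_j$ parameters, or on one fewer if $i_0\in I_j$. Summing over $j$ then finishes the proof. If $I_j$ is empty there is nothing to show.

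\emph{Polyhedral layers.} Here $\xi_i=\phi_i$ is fixed. Let $T=(\phi_i)_{i\in I_j}\colon V_j\to\R^{I_j}$, so that $T\pi_jp=\mathbf 1=(1,\dots,1)$. In the notation of Lemma~\ref{lem:main}, for $i\in I_j$,
\[
c_i=\lim_k R_k\bigl(1-\phi_i(\pi_jp_k)^{1/j}\bigr)=\tfrac1j\lim_k\phi_i\bigl(R_k\pi_j(p-p_k)\bigr).
\]
Hence $(c_i)_{i\in I_j}$ lies in the closed subspace $\operatorname{im}T$. The affine space $T^{-1}(\mathbf 1)\times\operatorname{im}T$ has dimension $\dim V_j$. If $i_0\in I_j$, the condition $c_{i_0}=0$ lowers this by one, since $\mathbf 1\in\operatorname{im}T$.

\emph{Smooth layers.} Here $I_j=\{i\}$. Fix an inner product on $V_j$, and use it to view $\xi_i$ as an outer normal to the unit ball $Q_j$ at $a=\pi_jp$, with $\langle\xi_i,a\rangle=1$. Let $w$ be the point at Euclidean distance $1$ from $a$ along this normal. It lies on the boundary $\Sigma$ of the Euclidean $1$-neighborhood of $Q_j$. That neighborhood is convex, so $\Sigma$ is bi-Lipschitz to a sphere of dimension $\dim V_j-1$. Now $a$ is the point of $Q_j$ nearest to $w$, and $\xi_i=(w-a)/\langle w-a,a\rangle$. Both are Lipschitz functions of $w\in\Sigma$, since the nearest-point map is $1$-Lipschitz and the denominator is at least the inradius of $Q_j$. The number $c_i$ is one further parameter, unless $i=i_0$.
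\end{proof}

The inequality can be strict.

\begin{ex}\label{ex:free}
Let $G=\R^r\oplus\Lambda^2\R^r$ be the free step-two group of rank $r\geq4$. Give its layers Euclidean norms, scaled so that $d$ is a metric. The norm has two pieces. By Theorem~A, each horofunction is either linear or of the form
\[
\max\{\ell,\ \ell'+\tau\}-\max\{0,\tau\},
\]
where $\ell$ is a unit functional on $\R^r$, $\ell'$ is any functional, and $\tau\in\R$. These families are locally Lipschitz in at most $2r$ parameters. As in the preceding proof,
\[
\dim\bhor G\leq 2r<\tfrac12r(r+1)-1=\dim G-1.
\]
\end{ex}

\section{Horofunction boundaries of higher Heisenberg groups}\label{sec:heis}

Write $\HHR=V\times\R$, where $V=\R^{2n}$ has the standard symplectic form $\omega$ and
\[
(v,z)(v',z')=\bigl(v+v',\,z+z'+\tfrac12\omega(v,v')\bigr),\qquad
\norm{(v,z)}=\max\bigl\{|v|,\lambda\sqrt{|z|}\bigr\}.
\]
Let $Q$ be the unit ball of $|\cdot|$ and $Q^\circ$ the dual ball. Put $\psi_a=\frac{\lambda^2}4\omega(a,\cdot)$, and
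\[
\Phi=\{\psi_a:a\in Q\},\qquad\Delta=\bhor(V,|\cdot|).
\]
Following \cite{Fis}, the norm is \emph{separated} if $\Phi\cap\Delta=\emptyset$. Theorem~B asserts that $\bhor\HHR$ always has dimension $2n$, and that it is a button pillow in the separated case.

\subsection{The boundary of the first layer}

This subsection applies to a normed space $V$ of any finite dimension.

\begin{theorem}[{\cite{JS}; see also \cite[Theorem 3.3.10]{Sch}}]\label{thm:JS}
Let $|\cdot|$ be polyhedral. For $y\in\partial Q^\circ$, let $E(y)$ be the vertex set of the smallest face of $Q^\circ$ containing $y$. There is a homeomorphism $y\mapsto h_y$ from $\partial Q^\circ$ onto $\bhor(V,|\cdot|)$ such that, for some $u=u(y)\in V$,
\[
h_y(v)=\max_{\xi\in E(y)}\xi(u+v)-\max_{\xi\in E(y)}\xi(u).
\]
\end{theorem}

If $|\cdot|$ is smooth, the same conclusion holds with $E(y)=\{y\}$ and $h_y=y$. Indeed, by Theorem~A and Observation~\ref{obs:converse} with $s=1$, the horofunctions are the derivatives of the norm at points of $\partial Q$, and these fill out $\partial Q^\circ$.

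A \emph{slope} of a piecewise-linear function is its derivative on an open set where it is affine. The slopes of $h_y$ are exactly the elements of $E(y)$, since each vertex of a polytope is exposed. Each $\xi\in E(y)$ belongs to $\Delta$, since $\xi=h_\xi$. Set
\[
\Gamma=\{(a,y)\in\partial Q\times\partial Q^\circ:y(a)=1\}.
\]
A pair $(a,y)\in\partial Q\times\partial Q^\circ$ belongs to $\Gamma$ exactly when $\xi(a)=1$ for all $\xi\in E(y)$.

\subsection{The list of horofunctions}

\begin{lemma}\label{lem:list}
The boundary $\bhor\HHR$ consists of $\Phi$, $\Delta$, and the functions
\[
f^\pm_{a,y,\tau}=\max\{\pm\psi_a,\ h_y+\tau\}-\max\{0,\tau\},\qquad(a,y)\in\Gamma,\quad\tau\in\R.
\]
\end{lemma}

\begin{proof}
The norm has horizontal pieces coming from $|v|$, and two vertical pieces $\lambda\max\{\pm z,0\}^{1/2}$. At $(a,\pm\lambda^{-2})$, the nonzero vertical piece has Pansu derivative $\pm\psi_a$.

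Let $f$ be a horofunction. Take $g_k=(v_k,z_k)$, $p=(a,z)$ and $I$ as in the proof of Theorem~A. At most one vertical piece lies in $I$. If no horizontal piece does, then $f\in\Phi$. Otherwise $|a|=1$. By Observation~\ref{obs:converse}, applied to the sequence $v_k$ in the abelian group $V$, the maximum of the horizontal terms in \eqref{eq:formula} is some $h_y$ minus a constant. Its slopes take the value $1$ at $a$, so $(a,y)\in\Gamma$. Hence $f$ is $h_y$ or some $f^\pm_{a,y,\tau}$.

Conversely, let $(a,y)\in\Gamma$. In the smooth case put $v_k=ka$. In the polyhedral case put $v_k=k^2a+kb+u(y)$, where $b\in\partial Q$ is chosen so that the vertices $\xi$ of $Q^\circ$ with $\xi(b)=1$ are exactly those in $E(y)$. In both cases $v_k/|v_k|\to a$ and $|v_k+\cdot|-|v_k|\to h_y$. By Observation~\ref{obs:converse} with $R_k=|v_k|$, the sequences
\[
(v_k,0)\qquad\text{and}\qquad\bigl(v_k,\pm\lambda^{-2}(|v_k|-\tau)^2\bigr)
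\]
give $h_y$ and $f^\pm_{a,y,\tau}$. Every $y\in\partial Q^\circ$ occurs in some pair of $\Gamma$. Finally, for any $a\in Q$, the sequence $((k-\sqrt k)a,\lambda^{-2}k^2)$ with $R_k=k$ gives $\psi_a$.
\end{proof}

\subsection{Proof of Theorem B}

Since $\omega$ is nondegenerate, $\Phi$ is homeomorphic to $Q$. Together with Proposition~\ref{prop:upper}, this shows that the boundary has dimension $2n$.

Identify $V$ with its dual by an inner product. Each $w\in V\setminus Q$ is uniquely of the form $w=a+ty$ with $(a,y)\in\Gamma$ and $t>0$. Here $a$ is the point of $Q$ nearest to $w$, and $a$, $y$, $t$ depend continuously on $w$. Let $\overline V$ be the closed ball obtained from $V$ by adding a point $\infty y$ at the end of the ray through each $y\in\partial Q^\circ$. Define $\Theta^\pm\colon\overline V\to\bhor\HHR$ by
\[
\Theta^\pm(w)=\begin{cases}
\pm\psi_w,&w\in Q,\\
f^\pm_{a,y,\log t},&w=a+ty,\\
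h_y,&w=\infty y.
\end{cases}
\]
These maps are continuous. Indeed, on compact sets and uniformly in $(a,y)$, the function $f^\pm_{a,y,\log t}$ tends to $\pm\psi_a$ as $t\to0$ and to $h_y$ as $t\to\infty$. The two maps agree at infinity. So they define a continuous map from the double of $\overline V$, which is $S^{2n}$, to $\bhor\HHR$. It is onto by Lemma~\ref{lem:list}.

Suppose now that the norm is separated, and let $f=f^\pm_{a,y,\tau}$. We have $\psi_a(v+ra)=\psi_a(v)$ and $h_y(v+ra)=h_y(v)+r$. So, for $v$ in a bounded set and $r$ large,
\begin{equation}\label{eq:ends}
f(v-ra)=\pm\psi_a(v)-\max\{0,\tau\},\qquad f(v+ra)-r=h_y(v)+\min\{0,\tau\}.
\end{equation}
The slopes of $f$ are therefore $\pm\psi_a\in\Phi$ and the elements of $E(y)\subseteq\Delta$. As $f$ has slopes of both kinds, it lies in neither $\Phi$ nor $\Delta$. Its unique slope in $\Phi$ determines the vector $\pm a$. Its other slopes equal $1$ at $a$, which determines both $a$ and the sign. Then \eqref{eq:ends} determines $\tau$ and $y$.

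The only identifications made on $S^{2n}$ are thus $\Theta^+(w)=\Theta^-(-w)$ for $w\in Q$. A continuous surjection from a compact space to a Hausdorff space is a quotient map. So the boundary is $S^{2n}$ with its two polar caps, the two copies of $Q$, glued together. The sign in the gluing does not affect the homeomorphism type, since $w\mapsto-w$ is joined to the identity through rotations of $\R^{2n}$. \qed

\section{Horofunction boundaries of filiform Lie groups}

The Lie algebra of $L_n$ has a basis $X_1,\dots,X_n$ whose nonzero brackets are $[X_1,X_i]=X_{i+1}$ for $2\leq i<n$. The first layer is spanned by $X_1$ and $X_2$, and $X_i$ spans the layer of degree $i-1$ for $i\geq3$. Every layered sup norm therefore has the form
\[
\norm x=\max\Bigl\{|(x_1,x_2)|,\ \max_{i\geq3}|x_i/b_i|^{1/(i-1)}\Bigr\},\qquad b_i>0.
\]
Theorem~C asserts that $\dim\bhor L_n=n-1$. In view of Proposition~\ref{prop:upper}, we need only exhibit enough horofunctions.

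\subsection{A family of horofunctions}

Let $n\geq3$. Let $J$ consist of $n$ and the odd integers in $[3,n]$, and let $K=\{1,\dots,n\}\setminus J$. Thus $K$ consists of $1$ and the numbers $i-1$ for odd $i\in J$.

Given $a\in\R^K$, set $a_i=b_i$ for $i\in J$, and let $p=\sum_{i=1}^na_iX_i$. For small $a$, the pieces $\max\{x_i/b_i,0\}^{1/(i-1)}$ with $i\in J$ equal $1$ at $p$, and all other pieces are less than $1$. The Pansu derivatives of the former are
\[
\ell_i^a(v)=\frac{(A(p)v)_i}{(i-1)b_i},\qquad i\in J.
\]
For $r\geq1$ we have $\ad_p^rX_1=-a_1^{r-1}\sum_{i=2}^{n-r}a_iX_{i+r}$, and also $[p,X_2]=a_1X_3$. So \eqref{eq:A} gives
\begin{equation}\label{eq:slopes}
\ell_3^a(X_2)=\frac{a_1}{4b_3},\qquad
\ell_i^a(X_1)=-\frac1{(i-1)b_i}\Bigl(\frac{a_{i-1}}2+\sum_{r=2}^{i-2}\beta_ra_1^{r-1}a_{i-r}\Bigr).
\end{equation}

Now take any $c\in\R^J$. Let $g_k$ be $\delta_kp$ with its $i$th coordinate replaced by $b_i(k-c_i)^{i-1}$ for each $i\in J$. Observation~\ref{obs:converse}, with $R_k=k$, shows that
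\begin{equation}\label{eq:family}
f_{a,c}=\max_{i\in J}(\ell_i^a-c_i)+\min_{i\in J}c_i
\end{equation}
is a horofunction. It depends continuously on $(a,c)$.

\begin{lemma}\label{lem:cube}
For $n\geq3$, the functions $f_{a,c}$ include an embedded cube of dimension $n-1$.
\end{lemma}

\begin{proof}
First, the functionals $(\ell_i^a)_{i\in J}$ determine $a$. By \eqref{eq:slopes}, $\ell_3^a(X_2)$ determines $a_1$. Then $\ell_3^a(X_1),\ell_5^a(X_1),\dots$ determine $a_2,a_4,\dots$ in turn.

Next, define $a^0$ by $a^0_1=0$ and $a^0_{i-1}=2i(i-1)b_i\epsilon$ for odd $i\in J$, and put $\sigma_i=\ell_i^{a^0}(X_1)$. Then $\sigma_i=-i\epsilon$ for odd $i$. If $n$ is even, $\sigma_n=-b_{n-1}/(2(n-1)b_n)$ is nonzero and independent of $\epsilon$. For small $\epsilon>0$, therefore, $a^0$ is small and the $\sigma_i$ are distinct.

Put $c_i^0=\sigma_i^2/2$; this is the usual lifting of a Voronoi diagram to a parabola. For $i,j\in J$,
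\[
\ell_j^{a^0}(\sigma_iX_1)-c_j^0=\tfrac12\sigma_i^2-\tfrac12(\sigma_i-\sigma_j)^2 .
\]
So at $\sigma_iX_1$ the $i$th term in the maximum \eqref{eq:family} strictly exceeds all the others. By continuity, this remains true on a fixed neighborhood of $\sigma_iX_1$ in $V_1$, for all $(a,c)$ near $(a^0,c^0)$. Restricting $f_{a,c}$ to these neighborhoods, we read off every $\ell_i^a$ and every difference $c_i-c_3$.

Hence, with $c_3=c_3^0$ held fixed, $(a,c)\mapsto f_{a,c}$ is injective near $(a^0,c^0)$. It embeds a small closed cube of dimension $|K|+|J|-1=n-1$.
\end{proof}

\subsection{Proof of Theorem C}

For $n\geq3$, combine Lemma~\ref{lem:cube} with Proposition~\ref{prop:upper}. For $n=2$ the group is a normed plane, and its boundary is the circle $\partial Q^\circ$ by Theorem~\ref{thm:JS} and the paragraph following it. \qed

\subsection{Comparison with the earlier count}\label{sec:compare}

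The points $p$ above lie in the face used in \cite[Table 3]{Fis}, where the dimension of the boundary is given as $\lceil n/2\rceil+2$ for $n\geq8$. That count relies on the assertion that all blow-ups at a point are translates of the principal one \cite[Observation 5.1]{Fis}, so that they contribute at most two parameters. The result invoked for this, \cite[Proposition 3.7]{FNG} as quoted in \cite{Fis}, assumes that the relevant Pansu derivatives are linearly independent. On a two-dimensional first layer, three or more of them cannot be.

In fact the constants $c_i$ in \eqref{eq:family} can be chosen freely, because they come from different coordinates of $g_k$. They contribute $|J|-1$ parameters, and changing them need not amount to a translation. For instance, when $c>0$ the function $\max\{|x_1|,|x_2|-c\}$ is not a translate of $\max\{|x_1|,|x_2|\}$, even up to a constant. Since $|J|=\lfloor n/2\rfloor$, the number $|J|-1$ first exceeds two at $n=8$, which accounts for the apparent threshold. There $K=\{1,2,4,6\}$ and $J=\{3,5,7,8\}$, and the dimension is $4+3=7$ rather than $4+2=6$.

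In Example~\ref{ex:free}, dimension is lost for another reason: a large smooth layer supplies only one piece of the norm. This suggests the following.

\begin{question}
If every layer norm is polyhedral, must $\bhor G$ have dimension $\dim G-1$?
\end{question}

\end{document}
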